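# Pedestrian Outflow through an Exit beyond Mean Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average flow through an exit in the floor field model is known analytically only through cluster approximations with uncontrolled error. We treat the two-dimensional room without approximation, in the limit of strong coupling to the static field. The room reduces to a process of holes along its diagonals, and the flow is exactly linear in the exit width $w$ for $w\ge2$. For every corner exit, and every central exit with $w\ge2$, we obtain a closed expression with a proved relative error below $1/600$. The mean-field expression can be too small by a factor approaching three. For all exits, we prove that the cluster approximation of order $N$ has error $O(e^{-cN^2})$, uniformly in the friction and bottleneck parameters. These results show which mean-field predictions about the width and position of an exit are correct.

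## I. Introduction

Clogging at an exit is a central problem of pedestrian dynamics [1]. In the floor field (FF) model [2], a cellular automaton, it is described by a friction parameter $\mu$, the probability that a conflict over a cell remains unsolved. Kirchner *et al.* derived the mean-field flow $(1-\mu)/(2-\mu)$ for an exit of one cell [3], and studied how competition changes the evacuation time [4]. Yanagisawa and Nishinari added a bottleneck parameter $\beta$ and obtained a flow for any width $w$ [5]. Their calculation assumes that the neighbors of the exit are refilled with certainty, and that a wide exit is a sum of narrow ones. It was later extended to a frictional function and to turning [6].

Ezaki *et al.* carried the cluster approximation to second order [7]. They treated one central exit cell at $\beta=1$, in a variant where occupied cells are never chosen as targets. Similar approximations have been used for shuffle updates [8]. None of these works bounds the error, and Refs. [3,5,7] all report deviations from simulation at strong friction, caused by conflicts away from the exit.

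Here we remove both assumptions of Ref. [5], for the same model and in the same limit. The main results are the closed expression (15) with its error bound (18), and the convergence estimate (21). To our knowledge they are the first controlled expressions for this flow. Our tools are drift estimates and the Poisson equation for Markov chains [9], and the tracing of disagreements between coupled systems [10]. No simulation is used.

Section II fixes the model, and Sec. III reduces it to the motion of holes. The closed expression is derived in Sec. IV and the convergence estimate in Sec. V. Sections VI and VII apply them to the width and position of the exit, and Sec. VIII concludes.

## II. Floor Field Model

### A. Floor field

The room is a rectangle of cells, each holding at most one pedestrian. The exit consists of $w$ consecutive boundary cells, at the center of a wall (Ce-exit) or at a corner (Co-exit). As in Ref. [5], the sides that contain no exit cell consist of entrance cells. We refill these as soon as they are vacated.

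The static field $S$ is the Euclidean distance to the nearest exit cell. A pedestrian chooses a target among the present cell and its Neumann neighbors with weight $e^{-k_sS}$, whether or not the target is occupied. Following the analysis in Refs. [5,6], we omit the dynamic field and take $k_s\to\infty$.

### B. Conflicts and update rules

The following rules act in parallel.

1. A pedestrian on an exit cell leaves with probability $\alpha$ and otherwise stays.
2. A pedestrian next to the exit applies for the exit cell with probability $\beta$. All remaining pedestrians always apply for their targets.
3. Only a cell that is empty at the start of the step can be entered. A single applicant enters it. If there are several, nobody moves with probability $\mu$, and otherwise one of them, chosen uniformly, enters.

We assume $0<\alpha,\beta\le1$ and $0\le\mu<1$, and write

$$
\nu=1-\mu,\qquad m=\frac\mu2,\qquad p=\frac\nu4,\qquad \theta=\frac{p}{1-m}=\frac{1-\mu}{2(2-\mu)}\le\frac14 . \tag{1}
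$$

To couple different systems, we give each cell independent random numbers at each step. They are the decision of its occupant, a friction coin, and a ranking of the cells that feed it. The highest-ranked applicant wins a solved conflict.

An empty exit cell with $k$ occupied neighbors is entered with probability $r_k$, where

$$
r_1=\beta,\qquad r_2=r\equiv2\beta-(1+\mu)\beta^2,\qquad r_3=r+\beta(1-\beta)\,[1-(1+2\mu)\beta]. \tag{2}
$$

The mean-field flows of Ref. [5] are $q_k^{\rm MF}=\alpha r_k/(\alpha+r_k)$.

## III. Reduction of the Room to Holes near the Diagonals

### A. Lanes and wings

Put the origin at an end cell of the exit, and let $i,j\ge0$ be the open quadrant of the room beside it. A pedestrian at $(i,j)$ chooses $(i-1,j)$ if $i>j$ and $(i,j-1)$ if $j>i$. If $i=j>0$, each is chosen with probability $1/2$.

We call the cells with $|i-j|\le1$ a *wing*, and $i+j$ their *depth*. A wing consists of the diagonal cells $D_n=(n,n)$ and the pairs of side cells $G_n=\{(n+1,n),(n,n+1)\}$. The cell $D_n$ is fed by $G_n$. Each cell of $G_n$ is fed by $D_{n+1}$ and by a straight *lane* that starts at an entrance. Exit cells with no open side are fed by a lane only.

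Write a lane as $c_L\to\dots\to c_1\to c_0$, where $c_L$ is the entrance and $c_0$ is the cell being fed. We claim that $c_{k-1}$ and $c_k$ are never both empty from time $L-k$ on. This is clear for $k=L$. Suppose that $c_k$ and $c_{k+1}$ are not both empty at time $t$. If $c_k$ is empty at time $t$, it is filled without conflict. Hence it can be empty at $t+1$ only if its occupant has just moved to $c_{k-1}$. The claim follows by downward induction.

After a finite time, therefore, **every empty side cell has an applicant from its lane**, and the wings form a Markov chain by themselves. Likewise, an exit cell fed only by a lane is a two-state chain, with flow $q_1=\alpha\beta/(\alpha+\beta)$.

Let $q_2$ be the flow of one wing. For the Ce-exit with $w=1$, two mirror-image wings share $(0,0)$ and $(0,1)$, and we call their flow $q_3$. Nobody crosses between the regions that feed different exit cells. Thus, exactly,

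$$
Q_{{\rm corner},w}=q_2+(w-1)q_1,\qquad
Q_{{\rm center},w}=\begin{cases}q_3&(w=1),\\ 2q_2+(w-2)q_1&(w\ge2).\end{cases} \tag{3}
$$

This proves the additivity assumed in Ref. [5]. It remains to find $q_2$ and $q_3$.

### B. Closures

Finite rooms and cluster approximations can be treated together. A *closure of depth $N$* prescribes the occupation of a set $F$ of wing cells of depth at least $N$. We require $F$ to contain every wing cell that feeds a cell of $F$. Side cells in $F$ are always occupied. Each diagonal cell in $F$ is occupied or empty according to a fixed function of the configuration outside $F$. Pedestrians in $F$ apply for their targets as usual.

There are three main examples, and in each of them all of $F$ is occupied.

- In a finite room, $F$ consists of the wing cells on or beyond the entrances.
- In the cluster approximation of order $N$, $F$ consists of all wing cells of depth at least $N$. Order one gives $q_k^{\rm MF}$, and order two is the truncation used in Ref. [7].
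- The infinite room has $F=\emptyset$, which is a closure of every depth.

### C. Motion of holes

A *hole* is an empty wing cell outside $F$, and a state is a finite set of holes. When a pedestrian fills a hole, the hole jumps to the vacated cell. It vanishes if that cell lies in a lane or in $F$. Holes are created only at the exit, and each jump increases the depth by one. A jump from depth one to depth two is called a *birth*. Three properties will be used.

**(a) Side cells.** Consider a hole in $G_n$, other than one on the cell shared by two wings. If $D_{n+1}$ is empty, the hole vanishes. Otherwise the pedestrian on $D_{n+1}$ conflicts with the lane with probability $1/2$. So the hole stays with probability $m$, jumps to $D_{n+1}$ with probability $p$, and otherwise vanishes. Of two holes in the same pair, at least one vanishes.

**(b) Diagonal cells.** Suppose that $D_n$ is empty after a step. Any hole in $G_n$ must then have stayed during that step. By (a) there is at most one, and if there is one, $D_{n+1}$ was occupied and its pedestrian did not move. For $n\ge1$ a hole on $D_n$ therefore has an applicant, and it jumps with probability at least $\nu$. We restrict attention to such states, which are reached after one step.

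**(c) Births.** The pedestrian on $D_1$ can move only by winning a conflict against a lane. Given the present state, a birth in a given wing has probability at most $\nu/2$. Births in both wings require wins at different cells, and have probability at most $(\nu/2)^2$.

### D. Return to the full jam

Let $o$ be the state whose only hole is the exit cell. Run two closures with the same random numbers. Let $\rho$ be the first time $t\ge1$ at which both are in $o$, or they differ at depth at most one. We show that $\rho$ has an exponential tail.

Give each hole of depth at least two the weight $1$ on a diagonal cell and $1/2$ on a side cell. Let $W$ be the total weight in both systems. After one step, the mean weight of a diagonal hole is at most $1-\nu/2$, and that of a side hole is at most $m/2+p=1/4$. There are at most four wings, so (c) gives

$$
\mathbb E[W_{t+1}\mid\text{present}]\le(1-\nu/2)W_t+2\nu . \tag{4}
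$$

Set $\ell=\lceil8/\nu\rceil+4$. Then $\nu\ell\le13$ and $\mathbb E W_\ell\le W_0/50+4$.

Suppose that $W_0\le10$. Call a step *quiet* if, at every cell of depth one, the friction coin blocks conflicts or the lane is ranked first. This has probability at least $(1-2\nu/3)^3\ge27^{-\nu}$. A quiet step has no birth, and quietness is independent of the numbers that move deeper holes. Given $\ell$ quiet steps, we therefore have $\mathbb E W_{\ell-4}\le1/5$. Since a nonzero $W$ is at least $1/2$, it follows that $W_{\ell-4}=0$ with probability at least $3/5$.

The last four steps can clear depth one. In them we require any occupant of the exit to leave, and use the fact that two consecutive steps cannot both contain an entry into the exit.

1. Let the pedestrians on the cells $D_1$ choose $(0,1)$, until a step without entry has occurred. The exit is then empty, and at most one other hole remains.
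2. Let them avoid the current hole of depth one, until another step without entry has occurred. The state is then $o$.

Each step meets these requirements with conditional probability at least $\alpha/4$. We apply them to the first system. The second either comes to differ from it at depth at most one, or reaches $o$ with it. Hence

$$
\mathbb P(\rho\le\ell)\ge\delta\equiv\tfrac35\,27^{-13}(\alpha/4)^4\qquad(W_0\le10).
$$

Now put $U=1+\delta W/10$. For $W_0\le10$ we obtain $\mathbb E[U_\ell;\rho>\ell]\le1-\delta/2$. For $W_0>10$ we have $\mathbb EW_\ell\le W_0/2$, so $\mathbb EU_\ell\le(1-\delta/4)U_0$. Iterating over blocks of $\ell$ steps gives

$$
\mathbb P(\rho>t)\le2(1+W_0)\,e^{-c\nu t},\qquad c=\delta/52 . \tag{5}
$$

For two identical systems, $\rho$ is the return time to $o$. Every closure thus has a unique stationary state, and $o$ has positive probability in it. In a fixed finite room, any limit of stationary states as $k_s\to\infty$ is stationary for the limiting rules. So (3) is also the limit of the flows at finite $k_s$.

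## IV. Analytical Expression of the Average Flow with an Error Bound

We now calculate $q_2$ for any closure of depth three. This includes the infinite room and every finite room whose wing has no entrance cell of depth at most two. As in Ref. [5], we set $\alpha=1$.

### A. Exact balance equations

Let $E$ and $e$ indicate that the exit and $D_1$ are empty. Let $h$ and $g$ count the holes in $G_0$ and $G_1$. By (b), $E=1$ implies $h\le1$ and $he=0$, and $e=1$ implies $g\le1$. Given the state, the following three events are decided independently.

- An empty exit is entered with probability $r$ if $h=0$, and $\beta$ if $h=1$.
- One hole of $G_0$ stays with probability $mh(1-e)$, or one jumps to $D_1$ with probability $ph(1-e)$. All other holes of $G_0$ vanish.
- A hole on $D_1$ stays with probability $\mu(1-g)$.

With $\langle\cdot\rangle$ the stationary average, we have $q_2=\langle1-E\rangle$. Define

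$$
\begin{aligned}
X&=\langle Eh\rangle, & H&=\langle(1-E)h(1-e)\rangle, & Y&=\langle(1-E)e\rangle,\\
y&=\langle Ee(1-g)\rangle, & z_1&=\langle Eeg\rangle, & z_0&=\langle(1-E)eg\rangle .
\end{aligned}
$$

The exit is occupied precisely when it has just been entered, and each entry adds one hole to $G_0$. Stationarity gives

$$q_2=r(1-q_2-X)+\beta X, \tag{6}$$

$$X=m[H+(1-\beta)X], \tag{7}$$

$$H=q_2-Y+\beta mX, \tag{8}$$

$$Y=\beta pX+\mu ry, \tag{9}$$

$$y+z_1=p[H+(1-\beta)X]+\mu(Y-z_0)+\mu(1-r)y. \tag{10}$$

In (8), $q_2-Y$ counts the new hole after an entry that ends with $D_1$ occupied. The term $\beta mX$ counts an older hole that stays.

If $\mu=0$, then $X=0$ and the mean-field flow is exact. Let $\mu>0$, so that $X>0$, and put $K=q_2/X$. Equation (6) becomes

$$
q_2=\frac{r}{1+r+(r-\beta)/K}. \tag{11}
$$

Eliminating $H$ from (7) and (8), we find

$$
K=K_0+\frac YX,\qquad K_0=\frac{(2-\mu)(2+\beta\mu)}{2\mu}. \tag{12}
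$$

Substituting (7) and (9) in (10), we find

$$
\nu(1+\mu r)\,y=\frac{\nu(2+\beta\mu^2)}{4\mu}X-z_1-\mu z_0 . \tag{13}
$$

Equations (9), (12) and (13) now give

$$
K=K_*-\xi,\qquad \xi=\frac{\mu r(z_1+\mu z_0)}{\nu(1+\mu r)X}\ge0, \tag{14}
$$

where $K_*$ and the corresponding flow are

$$
\boxed{\;
\begin{aligned}
q_*&=\frac{r}{1+r+(r-\beta)/K_*},\\
K_*&=\frac{(2-\mu)(2+\beta\mu)}{2\mu}+\frac{\beta(1-\mu)}4+\frac{r(2+\beta\mu^2)}{4(1+\mu r)} .
\end{aligned}\;} \tag{15}
$$

The rest of the room acts only through $\xi$. Since $\xi=0$ when $G_1$ is kept occupied, $q_*$ is the cluster approximation of order three.

### B. Influence of the rest of the room

By (7), the rate of births is

$$
J=p(H+X)=\frac{\nu(2+\beta\mu)}{4\mu}X .
$$

A state with $eg=1$ arises only when a birth coincides with the stay of a hole in $G_1$. These two events are independent given the state. Thus $z_0+z_1\le pmu$, where $u=\langle h(1-e)g\rangle$.

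To bound $u$, let a prime denote the next time step. Let $I_1$ indicate that $D_1$ is refilled, and $I_2$ that a hole of $G_1$ stays. Then $g'\le I_1+I_2$. Stationarity gives $\langle I_1\rangle=J$, and $I_2$ has conditional mean at most $mg$. Hence $\langle g\rangle\le J/(1-m)$.

Given the state, $h'$ is independent of $(I_1,I_2)$. Its conditional mean is

$$
rE+(\beta-r)Eh+mh(1-e)\le r+3mh(1-e),
$$

because $\beta-r\le\mu=2m$ and $Eh\le h(1-e)$. Since $I_1=1$ requires $e=1$,

$$
u\le\langle h'g'\rangle\le rJ+mr\langle g\rangle+3m^2u\le\frac{rJ}{1-m}+3m^2u .
$$

It follows that $z_0+z_1\le\theta mrJ/(1-3m^2)$. The unknown $X$ cancels in (14), leaving

$$
K_*-\Delta\le K\le K_*,\qquad
\Delta=\frac{\mu\theta r^2(2+\beta\mu)}{2(1+\mu r)(4-3\mu^2)} . \tag{16}
$$

Equations (11) and (16) are explicit upper and lower bounds on the true flow.

### C. A uniform error bound

We have $q_2\le1/2$, and both $K$ and $K_*$ are at least $K_0$. Therefore

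$$
\left|\frac{q_2}{q_*}-1\right|=\frac{q_2|\beta-r|\,\xi}{rKK_*}
\le\frac{r|\beta-r|}{2+\beta\mu}\cdot\frac{\mu^3\nu}{2(2-\mu)^3(4-3\mu^2)} . \tag{17}
$$

The first factor is at most $1/[4(2+\mu)]$. For $\beta\ge r$ this follows from $r(\beta-r)\le\beta^2/4$. For $\beta<r$ it follows from $r\le1/(1+\mu)$ and $r-\beta\le1/4$.

Next, $(2+\mu)(4-3\mu^2)\ge3+17\nu-15\nu^2\ge3$, and

$$
\frac{(2-\mu)^3}{\mu^3}=\left(\frac{1+\nu}{1-\nu}\right)^3\ge1+6\nu+18\nu^2+38\nu^3 .
$$

The product of these two quantities is at least

$$
(1+6\nu)(3+17\nu-15\nu^2)+3(18\nu^2+38\nu^3)\ge3+35\nu+141\nu^2\ge(35+2\sqrt{423})\,\nu>75\nu .
$$

We conclude that, for all $0<\beta\le1$ and $0<\mu<1$,

$$
\boxed{\;\left|\frac{q_2}{q_*}-1\right|\le\frac{\mu^3(1-\mu)}{8(2-\mu)^3(2+\mu)(4-3\mu^2)}<\frac1{600}.\;} \tag{18}
$$

Since $q_1$ is exact, replacing $q_2$ by $q_*$ in (3) gives the same accuracy for every Co-exit and every Ce-exit with $w\ge2$. These exits have only two-person conflicts. The result therefore also holds for the frictional function $\phi$ of Ref. [6], with $\mu=\phi(2)$.

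## V. Comparing the Average Flows of the Cluster Approximations and the Room

We return to general $\alpha$ and allow one or two wings. Consider two closures of depth $N\ge9$, with flows $q$ and $\tilde q$. Start both in $o$ and use the same random numbers. Below, $C$ denotes constants that depend only on $\alpha$.

### A. Propagation of a difference toward the exit

For $1\le j\le N-1$, let $\sigma_j$ be the first time at which the systems differ at depth at most $j$. Given the random numbers, the next state of an occupied cell of depth $d$ depends only on depths $d-1$ and $d$. That of an empty cell depends only on depth $d+1$. So at time $\sigma_j-1$ there is a hole at depth $j$, and the systems already differ at depth $j+1$.

If $\sigma_1\le T$, it follows that $\sigma_{N-1}<\dots<\sigma_1\le T$. The holes just found lie at smaller depths at later times. They are all distinct, because no hole moves inward. Hence, by time $T$, distinct holes of the first system have reached the depths $2,3,\dots,N-1$.

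Label each hole by the step and wing of its birth, and fix distinct labels for these $N-2$ holes. To the hole that must reach depth $j$, assign the following factor, with $n=\lfloor j/2\rfloor$:

- $(\nu/2)\theta^{n-1}$ before its birth step;
- $\theta^{n-k}$ while it is in $D_k$ or $G_k$ with $k<n$;
- $1$ forever once it has reached $D_n$;
- $0$ if it is not born, or vanishes earlier.

The product of these factors is a supermartingale. Indeed, a hole on a diagonal cell cannot increase its factor. A hole on a side cell does not increase it on average, by (a) and the identity $m\theta+p=\theta$. Different pairs use independent random numbers. If two holes short of their goals share a pair, the product becomes zero. Births use further independent numbers and are bounded by (c).

The probability that all the labeled holes reach their depths is thus at most the initial product. Each label has at most $2T$ values, and $\sum_{j=2}^{N-1}(\lfloor j/2\rfloor-1)=\lfloor(N-3)^2/4\rfloor$. We obtain

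$$
\mathbb P(\sigma_1\le T)\le(\nu T)^{N-2}\,\Theta,\qquad \Theta=\theta^{\lfloor(N-3)^2/4\rfloor}. \tag{19}
$$

### B. Difference of the stationary flows

Let $f(\eta)=\alpha$ if the exit is occupied in the state $\eta$, and $f(\eta)=0$ otherwise. Let $\tau\ge0$ be the hitting time of $o$, and put

$$
V(\eta)=\mathbb E_\eta\sum_{t<\tau}[f(\eta_t)-q].
$$

Then $V(o)=0$, and (5) gives $|V|\le C(1+W)/\nu$. The sum of $f-q$ over a cycle from $o$ to $o$ has mean zero. Hence $V(\eta_t)+\sum_{t'<t}[f(\eta_{t'})-q]$ is a martingale. Define $\tilde V$ in the same way for the second system.

We stop both martingales at $\rho$, which is allowed by (5) and $W_t\le4t$. The two exit cells agree before $\rho$, so subtraction gives

$$
(q-\tilde q)\,\mathbb E\rho=\mathbb E[V(\eta_\rho)-\tilde V(\tilde\eta_\rho)]. \tag{20}
$$

The quantity in brackets vanishes unless $\rho=\sigma_1$, and its modulus is at most $C\rho/\nu$. We split the expectation at $T=s/\nu$, with $s\ge1$. Equations (5) and (19), together with $\mathbb E\rho\ge1$, yield

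$$
|q-\tilde q|\le\frac C{\nu^2}\left[s^{N-1}\Theta+s\,e^{-cs}\right].
$$

Choose $s=c^{-1}\ln(1/\Theta)$, which is at most $CN^2\theta^{-1/2}$, and use $\nu\ge2\theta$. The resulting power of $\theta$ is

$$
\lfloor(N-3)^2/4\rfloor-2-(N-1)/2\ge N(N-8)/4 .
$$

Thus any two closures of depth $N$ satisfy

$$
\boxed{\;|q-\tilde q|\le(CN)^{2N}\left[\frac{1-\mu}{2(2-\mu)}\right]^{N(N-8)/4},\;} \tag{21}
$$

with $C$ independent of $N$, $\beta$ and $\mu$.

Since $\theta\le1/4$, the bound is at most $2^{-N^2/2+O(N\ln N)}$. The cluster approximations and the flows of finite rooms both converge at this rate to the flow of the infinite room. The convergence is faster than exponential because a disturbance needs a new hole for each step inward, while deep holes are exponentially rare.

### C. Upper and lower bounds at every even order

Our constant $C$ is too large for numerical use, but it is not needed to certify a value. We use two-sided bounds of the linear programming type known for other lattice systems [11,12].

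Let $N$ be even, and let $b$ be the occupation of the one or two wing cells of depth $N$. Let $P_b$ be the transition matrix of the configuration $\eta$ at smaller depths. Every rule $b=b(\eta)$ defines a closure, which has a single recurrent class by (5). Let $q_N^+$ and $q_N^-$ be the largest and smallest flows among these finitely many rules.

For a finite Markov decision process in which every such rule has a single recurrent class, the average-reward optimality equation has a solution [13, Sec. 8.4]. Here this gives a function $v$ with

$$
q_N^++v(\eta)=f(\eta)+\max_b\,(P_bv)(\eta).
$$

Averaging in the stationary state of any closure of depth $N$ gives $q\le q_N^+$. The same argument with the minimum gives

$$
q_N^-\le q\le q_N^+ . \tag{22}
$$

Both ends are values of linear programs on at most $2^{3N}$ states, and their difference obeys (21). An accuracy $\varepsilon$ can therefore be certified with $\exp[O(\sqrt{\ln(1/\varepsilon)})]$ states, uniformly in $\beta$ and $\mu$. This covers $q_3$ as well as $q_2$.

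## VI. Pedestrians' Mood and the Width of an Exit

From now on we take the infinite room, $\alpha=1$ and $0<\mu<1$. Equations (14) and (15) imply

$$
K\le\frac2\mu+1\le\frac3\mu . \tag{23}
$$

Reference [5] describes competition by $\beta=1$, $\mu=0.6$, and cooperation by $\beta=0.4$, $\mu=0$. The mean-field flow is exact in the cooperative case. In the competitive case $K_*=3.3236\ldots$ and $\Delta<0.005$, so that

$$
0.3280<q_2<0.3281,\qquad\text{whereas}\quad q_2^{\rm MF}=2/7\approx0.2857 .
$$

If (3) is interpolated linearly in $w$, the competitive and cooperative flows through a Ce-exit cross at $w_c\approx2.58$. The mean-field crossing is at $2.98$, and the value that Ref. [5] quotes from Ref. [4] is about $2.5$.

The correction is larger at strong friction. For $\beta=1$ we have $r=\nu$, and both $K_0$ and $K_*$ tend to $3/2$ as $\mu\to1$. By (11),

$$
\lim_{\mu\to1}\frac{q_2}{1-\mu}=3,\qquad\text{whereas}\quad\lim_{\mu\to1}\frac{q_2^{\rm MF}}{1-\mu}=1 . \tag{24}
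$$

The reason is that a conflict can keep one neighbor of the exit empty. The pedestrian on the other neighbor then enters unopposed.

The best value of $\beta$ also changes. The mean-field flow $q_2^{\rm MF}$ is largest at $\beta_c=1/(1+\mu)$, where $r=\beta$ and hence $q_2=q_2^{\rm MF}$. For $\beta\le\beta_c$ we have $r\ge\beta$, so $q_2(\beta)\le q_2^{\rm MF}(\beta)\le q_2(\beta_c)$. At $\beta=\beta_c+\varepsilon$ we have $r=\beta_c-(1+\mu)\varepsilon^2$, and (23) gives

$$
q_2\ge\frac{r}{1+r-\mu\varepsilon/3}>q_2(\beta_c)
$$

for small $\varepsilon>0$. The true optimum of $q_2$ thus lies at a strictly larger $\beta$ and has a strictly larger flow.

## VII. Pedestrians' Mood and the Effect of a Wall

For $w\ge2$, Eqs. (3) and (6) give

$$
Q_{{\rm corner},w}-Q_{{\rm center},w}=q_1-q_2=\frac{\beta[(1+\mu)\beta-1]}{1+\beta}\,\langle E(1-h)\rangle . \tag{25}
$$

The average is positive because it includes the state $o$. The Co-exit is therefore better precisely when $\beta>1/(1+\mu)$. This boundary, found in Ref. [5], is exact.

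For $w=1$, mean field theory predicts equal flows at $\beta=1/(1+2\mu)$ and at $\beta=1$, where $r_3=r$. To test this, consider the chain with two wings. A hole at $(\pm1,0)$ stays with probability at most $\mu/2$, and one at $(0,1)$ with probability at most $3\mu/4$. Two given holes both stay with probability at most $m^2$, since each needs a different diagonal pedestrian. Three holes never all stay.

Let $X_k$ be the probability that the exit is empty and $k$ of its neighbors are empty. Let $B$ be the mean number of pairs of empty neighbors, counted only when the exit is occupied. An entry adds one hole to those that stay, so

$$
X_2\le m^2[(1-\beta)X_2+B],\qquad
B\le\frac{3\mu}4\,rX_1+\left(\frac{5\mu}4+m^2\right)\beta X_2 .
$$

These imply $X_2\le\frac3{16}\mu^3rX_1+\frac38X_2$. Also $rX_1\le q_3$. With (23) we obtain

$$
\frac{X_2}{q_3}\le\frac3{10}\mu^3\,\frac{rX_1}{q_3}\le\frac3{10}\mu^3<\frac1K . \tag{26}
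$$

When $r_3=r$, the balance at the exit reads $q_3=r(1-q_3-X_2)+\beta X_2$, that is,

$$
q_3=\frac r{1+r+(r-\beta)X_2/q_3}. \tag{27}
$$

We compare this with (11). At $\beta=1/(1+2\mu)$ we have $r>\beta$, and the Ce-exit is strictly better. At $\beta=1$ we have $r<\beta$, and the Co-exit is strictly better. Both predicted equalities fail for every $0<\mu<1$.

Finally, holes of depth one are created at rate $q_3$ and stay with probability at most $3/4$, so $X_1\le4q_3$. At $\beta=1$, the first inequality in (26) then gives $X_2/q_3\le6\nu/5$. Hence $q_3/\nu\to1$ as $\mu\to1$, and (24) yields

$$
\lim_{\mu\to1}\frac{Q_{{\rm corner},1}}{Q_{{\rm center},1}}=3\qquad(\beta=1). \tag{28}
$$

The mean-field value of this ratio is one.

## VIII. Conclusion

We have determined the outflow of the FF model of Ref. [5] with controlled error. Its additivity in the width and its criterion for placing a wide exit are exact. Its values of the flow, its optimal bottleneck parameter for $q_2$, and its criterion for placing a one-cell exit require corrections. Equations (3) and (15) give the flow to better than $0.17\%$ for all exits except the one-cell Ce-exit. For that exit we have no comparable closed expression, but (21) and (22) determine the flow to any accuracy.

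The proofs rely on the straight lanes produced by a Euclidean field, the Neumann neighborhood and $k_s\to\infty$. They give no error estimate at finite $k_s$. They also do not cover the rule of Ref. [7], under which pedestrians step around occupied cells. In these cases holes spread over the whole room, and the convergence of the cluster approximation remains open.
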